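\documentclass[11pt]{amsart}
\usepackage{amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{claimproof}{\noindent\underline{Proof of Claim.} }{\hfill$\diamondsuit$\medskip}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\bu}{\mathbf{u}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Jacobi Matrices with One Prescribed Coefficient Sequence]{Zero-Dimensional Spectra for Limit-Periodic Jacobi Matrices with One Prescribed Coefficient Sequence}
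\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study limit-periodic Jacobi matrices in which either the diagonal or the off-diagonal is prescribed, and only the other sequence may vary. The prescribed sequence need not be periodic, and its periodic approximants may converge arbitrarily slowly. For a generic choice of the free sequence, the spectrum is a Cantor set of zero lower box-counting dimension and the spectral type is purely singular continuous. For a dense set of choices, even the upper box-counting dimension is zero: for every small $r$, the spectrum is covered by $\exp((\log 1/r)^{49/50})$ intervals of length $r$. The special case of a periodic diagonal answers a question of Damanik, Fillman, and Wang. The same covering bound can be achieved by an arbitrarily small diagonal perturbation of any bounded Jacobi matrix.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
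\tableofcontents

\section{Introduction and Results}

\subsection{General Background}

Two real sequences $a$ and $b$ determine a Jacobi matrix $J=J_{a,b}$ on $\ell^2(\Z)$ by
\[
[Ju](n)=a_{n-1}u(n-1)+b_nu(n)+a_nu(n+1).
\]
All our Jacobi matrices are \emph{bounded}, meaning that $a_n>0$ and that $a$, $1/a$, and $b$ are bounded. A sequence is \emph{limit-periodic} if it is a uniform limit of periodic sequences.

Avila \cite{A09} discovered that a generic limit-periodic Schr\"odinger operator ($a\equiv1$) has spectrum of zero Lebesgue measure; see \cite{DFL} for the continuum version. Damanik, Fillman, and Wang \cite{DFW} treated Jacobi matrices by fixing one coefficient sequence and varying the other. They obtained singular continuous Cantor spectrum, generically of zero measure and densely of zero lower box-counting dimension, in two situations: $a$ is fixed and periodic, or $b$ is fixed and identically zero. They posed the case of a general periodic $b$ as an open problem. More flexible ways of opening gaps have since been found by Eichinger--Fillman--Gwaltney--Luki\'c \cite{EFGL}, Fillman--Gradner--Hendricks \cite{FGH}, and Fillman--Lim \cite{FL}. The criterion of \cite{FGH}, which its authors note can be adapted to Jacobi matrices, yields zero Hausdorff dimension, and zero lower box-counting dimension away from a discrete set of energies.

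All of these arguments use that periodic operators are dense in the family at hand. If the fixed sequence is aperiodic, the family contains no periodic operator. Nor can one simply approximate the fixed sequence. An approximant of period $p$ has $p$ bands, each of which must be enlarged by an error that may be far greater than $1/p$. The purpose of this paper is to remove all periodicity assumptions on the fixed sequence, and also to control the spectrum at every scale.

\subsection{Setting and Main Results}

Let $\LP\subset\ell^\infty(\Z,\R)$ be the Banach space of limit-periodic sequences, and let $\LP^+$ be the open subset on which $\inf_n a_n>0$. A property is \emph{generic} if it holds on a dense $G_\delta$ set. For compact $S\subset\R$, let $N(S,r)$ be the least number of closed intervals of length $r$ that cover $S$. The lower and upper box-counting dimensions of $S$ are the lower and upper limits of $\log N(S,r)/\log(1/r)$ as $r\downarrow0$.

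\begin{theorem}\label{t:generic}
Fix any $a\in\LP^+$ and let $b$ vary in $\LP$, or fix any $b\in\LP$ and let $a$ vary in $\LP^+$. For a generic choice of the varying sequence, $\sigma(J_{a,b})$ is a Cantor set of zero lower box-counting dimension, and $J_{a,b}$ has purely singular continuous spectrum.
\end{theorem}

\begin{remark}
In \cite{DFW}, the off-diagonal is restricted by $M^{-1}\le a_n\le M$ for some $M>1$. This subset of $\LP^+$ is the closure of its interior. Hence Theorem~\ref{t:generic} contains \cite[Theorems~1.5--1.8]{DFW}, from which Theorems~1.1 and~1.3 of that paper are deduced. Taking $b$ periodic solves the problem posed there.
\end{remark}

On a dense set we can make the spectrum thin at all small scales.

\begin{theorem}\label{t:dense}
In both situations of Theorem~\ref{t:generic}, there is a dense set of choices of the varying sequence for which
\begin{equation}\label{eq:cover}
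N(\sigma(J_{a,b}),r)\le\exp\big((\log 1/r)^{49/50}\big)\quad\text{for all sufficiently small }r
\end{equation}
and $J_{a,b}$ has pure point spectrum. In particular, $\sigma(J_{a,b})$ has zero upper box-counting dimension, and hence zero packing dimension.
\end{theorem}

\begin{remark}
(a) One cannot ask for \eqref{eq:cover} to be generic. If the fixed sequence is periodic, then operators whose spectrum contains an interval are dense, and Baire's theorem shows that the upper box-counting dimension is generically one.
\\[1mm]
(b) The exponent $49/50$ is not optimized. We do not determine the best possible covering bound for an arbitrary fixed sequence.
\\[1mm]
(c) For $a\equiv1$, denseness of pure point spectrum is due to Damanik--Gorodetski \cite{DG}.
\end{remark}

When the diagonal varies, no recurrence of the coefficients is needed.

\begin{theorem}\label{t:bounded}
Let $a$ be any sequence with $0<\inf a_n\le\sup a_n<\infty$. Then \eqref{eq:cover} holds for a dense set of $b\in\ell^\infty(\Z,\R)$, and $\sigma(J_{a,b})$ has zero lower box-counting dimension for generic $b\in\ell^\infty(\Z,\R)$.
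\end{theorem}

\begin{remark}
(a) Avila and Damanik \cite{AD} showed that the essential spectrum of a generic bounded Schr\"odinger operator is a Cantor set, and asked whether it has measure zero. Theorem~\ref{t:bounded} implies that it does.
\\[1mm]
(b) The off-diagonal analog of Theorem~\ref{t:bounded} is false. Take disjoint intervals $I_j$ with even centers and $|I_j|\to\infty$. Let $b\equiv\beta_j$ on $I_j$, where $(\beta_j)$ is dense in $[0,1]$. Let $(a_{2n},a_{2n+1})$ equal $(2,1)$ on the left half of $I_j$ and $(1,2)$ on the right half. If $\|a'-a\|_\infty\le1/4$, then $J_{a',0}u=0$ has a solution supported on even sites that decays exponentially, within $I_j$, away from the center. Truncating it shows that $[0,1]\subset\sigma(J_{a',b})$ for all such $a'$.
\end{remark}

Our method is to move the eigenvalues of all finite pieces of $J$ close to one small set. A piece has no more free coefficients than eigenvalues, and we do not prove that all its eigenvalues can be moved independently. Instead, we prove that after a small random perturbation there are many disjoint sets of eigenvalues with the following property: if any one set is ignored, the remaining eigenvalues can be moved independently. We then push eigenvalues toward finer and finer grids, ignoring these sets in turn, so that each eigenvalue misses only a small proportion of the steps. The idea of correcting a potential so as to prescribe its eigenvalues appears, at large coupling, in work of P\"oschel \cite{P83}. Other borrowed ideas are credited where they are used.

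\subsection{Organization of the Paper}

Section~\ref{sec:finite} studies how the eigenvalues of a finite Jacobi matrix depend on one coefficient sequence. Section~\ref{sec:thin} constructs operators satisfying \eqref{eq:cover}. Section~\ref{sec:cantor} treats the spectral type and proves the three theorems. Appendix~\ref{sec:poly} contains the estimates for polynomials that we need.

\section{Spectral Estimates for Finite Jacobi Matrices}\label{sec:finite}

We handle two cases in parallel. In case (D), $a$ is fixed and the variables are $x_n=b_n$. In case (O), $b$ is fixed and the variables are $x_n=a_n^2$. We write $J(x)$ for the resulting operator. A \emph{cube} is a closed ball in $\ell^\infty(\Z,\R)$.

A cube $\calU$ of radius $\varepsilon\in(0,1]$ is \emph{admissible} if there are an integer $M\ge3$ and a number $\beta\in\R$ such that, for all $x\in\calU$,
\[
M^{-1}\le a_n\le M,\qquad |b_n|\le M,\qquad \dist(\beta,\sigma(J(x)))\ge1/M.
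\]
In case (O) we also require the following, where $\omega(E)=\min(1,|E-\beta|)$.
\begin{itemize}
\item[(O1)] $\|J_{a,0}^{-1}\|\le M$ for all $x\in\calU$.
\item[(O2)] Any $M$ consecutive integers include an odd $n$ with $|b_n-b_{n+2}|\ge1/M$.
\item[(O3)] For each $E\in\R$, any $M$ consecutive integers include an even $n$ with $|E-b_n|\ge\omega(E)/M$.
\end{itemize}
An admissible cube $\calU$ is fixed in Sections~\ref{sec:finite} and~\ref{sec:thin}. Positive constants $c,C$ depend only on $M$ and $\varepsilon$, and may change from line to line.

A \emph{solution} is a real sequence $u$ with $Ju=Eu$, where $|E|\le4M$. The vectors $\bu_n=(u(n+1),a_nu(n))^\top$ satisfy $\bu_n=T_n\bu_{n-1}$, where
\[
T_n=\begin{bmatrix}a_n^{-1}&0\\0&a_n\end{bmatrix}\begin{bmatrix}E-b_n&-1\\1&0\end{bmatrix}\in\mathrm{SL}(2,\R).
\]
Define
\[
g_n(u)=u(n)^2\quad\text{in case (D)},\qquad g_n(u)=a_nu(n)u(n+1)\quad\text{in case (O)}.
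\]
In both cases, $g_n(u)$ is determined by $E$ and $\bu_{n-1}$, without knowledge of $x_n$.

A \emph{box} is a finite interval $\Lambda\subset\Z$ with odd endpoints and at least $2M$ sites. Let $J_\Lambda$ be the restriction of $J$ to $\Lambda$. Its eigenvalues $E_1<\dots<E_{|\Lambda|}$ have real normalized eigenvectors $\psi_j$, and $\gap(J_\Lambda)$ denotes their minimal spacing. The \emph{variables of $\Lambda$} are those that occur in $J_\Lambda$. There are $|\Lambda|$ of them in case (D) and $|\Lambda|-1$ in case (O). The polynomial $D_\Lambda(E)=\det(E-J_\Lambda)$ is affine in each of them.

Our main object is the matrix $P=(\partial E_j/\partial x_n)_{j,n}$. Its entries are $g_n(\psi_j)$ in case (D) and $g_n(\psi_j)/x_n$ in case (O). Schur's test gives $\|P\|\le C$.

\begin{lemma}\label{l:visible}
Let $x\in\calU$.

{\rm(a)} If $u$ is a solution, any $2M$ consecutive integers include an $n$ with $|g_n(u)|\ge c\,\omega(E)^2\|\bu_n\|^2$.

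{\rm(b)} For any box $\Lambda$, each row of $P$ has an entry of modulus at least $c/|\Lambda|$.
\end{lemma}

\begin{proof}
Case (D) is immediate. In case (O) we have $g_{n-1}(u)+g_n(u)=(E-b_n)u(n)^2$. So if $|g_{n-1}(u)|,|g_n(u)|\le\zeta$, then
\begin{equation}\label{eq:small}
|a_{n-1}u(n-1)+a_nu(n+1)|=|(E-b_n)u(n)|\le C\sqrt\zeta.
\end{equation}

(a) We may assume $\omega(E)>0$. Let $\zeta$ be the maximum of $|g_n(u)|$ over the given integers. By (O2), (O3), and \eqref{eq:small}, we have $|u|\le C\sqrt\zeta/\omega(E)$ at one odd and one even site among them. The left side of \eqref{eq:small} carries this bound along each parity class, which proves (a).

(b) Extend the eigenvector $\psi$ by zero and let $\zeta=\max_n|g_n(\psi)|$. Then \eqref{eq:small} holds on $\Lambda$, and as in (a), (O2) gives $|\psi|\le C\sqrt\zeta$ at all odd sites. Since $\Lambda$ has odd endpoints, the restrictions of $\psi$ to the even and odd sites satisfy $J_{a,0}\psi_{\rm even}=(E-b)\psi_{\rm odd}$ on all of $\Z$. By (O1), $1=\|\psi\|\le C\|\psi_{\rm odd}\|\le C\sqrt{|\Lambda|\zeta}$.
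\end{proof}

For the rest of this section, $m$ is an integer that is large in terms of $M$, and
\begin{equation}\label{eq:scales}
L=m^{50},\qquad k=m^{14},\qquad\kappa=\exp(-m^{43}).
\end{equation}
We choose $x$ at random, with independent uniform coordinates, from a cube of radius $\rho\ge e^{-m}$ whose concentric double lies in $\calU$. All estimates are uniform in this cube.

The next lemma is a Wegner-type estimate together with a spacing estimate. We derive the latter from the former in the manner of Klopp \cite{K14}.

\begin{lemma}\label{l:wegner}
If $\Lambda,\Lambda'$ are disjoint boxes with at most $L$ sites, $E\in\R$, and $\eta>0$, then
\begin{align}
\PP\{\dist(E,\sigma(J_\Lambda))\le\eta\}&\le CL^2e^m\eta,\label{eq:w1}\\
\PP\{\dist(\sigma(J_\Lambda),\sigma(J_{\Lambda'}))\le\eta\}&\le CL^3e^m\eta,\label{eq:w2}\\
\PP\{\gap(J_\Lambda)\le\eta\}&\le CL^4e^m\sqrt\eta.\label{eq:w3}
\end{align}
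\end{lemma}

\begin{proof}
Fix all variables except $x_n$. For all but finitely many $E'$, the equation $D_\Lambda(E')=0$ has at most one root $x_n$. Changing variables gives
\[
\sum_j\int|P_{jn}|\,\mathbf 1_{\{|E_j-E|\le\eta\}}\,dx_n\le2\eta.
\]
Summing over $n$ and using Lemma~\ref{l:visible}(b) yields \eqref{eq:w1}. Independence then gives \eqref{eq:w2}.

For \eqref{eq:w3} we may assume that $\eta$ is small. Let $\psi,\psi'$ be orthonormal eigenvectors with eigenvalues $E,E'$, where $|E-E'|\le\eta$. By Green's identity, their Wronskian is at most $\eta$ in modulus at every site. So whenever $q,q+1\in\Lambda$, some unit vector $\chi_q$ in their span has $|\chi_q(q)|+|\chi_q(q+1)|\le C\sqrt\eta$. Since $\|(J_\Lambda-E)\chi_q\|\le\eta$, we get $|\chi_q|\le C\sqrt\eta$ within distance $5M$ of $q$.

Put $w(q)=\sum_{n\le q}\chi_q(n)^2$. Then $w<1/2$ within $5M$ of the left end of $\Lambda$, and $w>1/2$ within $5M$ of the right end. Choose $q$ with $w(q)<1/2\le w(q+1)$, and delete whichever of $q,q+1$ is even. This splits $\Lambda$ into two boxes. Restricting $\chi_{q+1}$ to the left box and $\chi_q$ to the right box shows that both have an eigenvalue within $C\sqrt\eta$ of $E$. Now sum \eqref{eq:w2} over the possible deleted sites.
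\end{proof}

Let $v_\Lambda$ be the modulus of a maximal minor of $P$. In case (O) the trace of $J_\Lambda$ is constant, so the rows of $P$ sum to zero and the choice of minor does not matter.

\begin{lemma}\label{l:det}
If $\Lambda$ is a box with at most $L$ sites, then $\PP\{v_\Lambda<\exp(-m^{55})\}\le Cm^{-4}\log m$.
\end{lemma}

\begin{proof}
The polynomials $\partial D_\Lambda/\partial x_n$ have degree in $E$ less than the number of variables of $\Lambda$. Their coefficients thus form a square matrix, whose determinant we call $W_\Lambda$. It is a polynomial of degree at most $|\Lambda|$ in each variable. The map from roots to coefficients has Jacobian $\pm\Delta_\Lambda$, where $\Delta_\Lambda=\prod_{i<j}(E_j-E_i)$. Hence
\[
|W_\Lambda|=\Delta_\Lambda v_\Lambda.
\]
In case (O), this follows by appending a standard basis vector to $P$ as a last column.

Delete an even site $q$ from $\Lambda$, and label the two remaining intervals $l$ and $r$. Let $l'$ and $r'$ be obtained from them by also deleting $q-1$ and $q+1$. With empty determinants equal to one,
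\[
D_\Lambda=(E-b_q)D_lD_r-a_{q-1}^2D_{l'}D_r-a_q^2D_lD_{r'}.
\]
Recall that the map $(f,\tilde f)\mapsto fD_r+\tilde fD_l$, where $\deg f<|l|$ and $\deg\tilde f<|r|$, has determinant $\pm\Res(D_l,D_r)$, the resultant.

In case (D), the coefficient of $x_q^{|\Lambda|-1}$ in $W_\Lambda$ is, up to sign, the determinant of the polynomials $D_lD_r$, $D_r\partial_nD_l$, and $D_l\partial_nD_r$. The first is monic and the others have lower degree, so this coefficient equals
\begin{equation}\label{eq:cutD}
\pm W_lW_r\Res(D_l,D_r).
\end{equation}
In case (O), set $x_{q-1}=x_q=0$. The derivatives of $D_\Lambda$ become $D_r$ times the polynomials $(E-b_q)\partial_nD_l$ and $-D_{l'}$, together with the analogous polynomials with $l$ and $r$ exchanged. Using the basis $1,(E-b_q),(E-b_q)E,\dots$, we find
\begin{equation}\label{eq:cutO}
W_\Lambda\big|_{x_{q-1}=x_q=0}=\pm W_lW_r\Res(D_l,D_r)\,D_{l'}(b_q)D_{r'}(b_q).
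\end{equation}
The intervals $l'$ and $r'$ have even length. Pairing adjacent sites shows that $D_{l'}(b_q)$ and $D_{r'}(b_q)$, as polynomials in $x$, each have a coefficient $\pm1$.

These identities hold for all intervals with odd endpoints, and they show that $W_\Lambda\not\equiv0$ for every box. Indeed, start from one odd site and add two sites at a time. The resultant at each step is $\pm D_I(b_j)$, where $I$ is the current interval and $j$ is the new odd site. In case (D) this is a nonzero polynomial because $b_j$ is a variable. In case (O), the numbers $\pm(b_j-b_i)$ with $i\in I$ odd are among its coefficients, so it suffices to begin with a pair of sites from (O2). By compactness of the set of possible fixed coefficients, $W_\Lambda$ has a coefficient of modulus at least $c$ when $|\Lambda|\le10M$. For such boxes, Lemma~\ref{l:poly}(a) gives $\EE\log v_\Lambda\ge-Cm$.

For a longer box, take $q$ as close to the middle as possible. Lemma~\ref{l:poly}(a), applied to the variables at the cut and, in case (O), to the last two factors of \eqref{eq:cutO}, gives
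\begin{equation}\label{eq:Wrec}
\EE\log|W_\Lambda|\ge\EE\log|W_lW_r\Res(D_l,D_r)|-Cm|\Lambda|.
\end{equation}
The eigenvalues $\mu_i$ of $J_l\oplus J_r$ interlace the $E_i$, so $E_j-E_i\le\mu_j-\mu_{i-1}$ for $1<i<j<|\Lambda|$. Therefore
\[
\Delta_\Lambda\prod_i(\mu_{i+1}-\mu_i)\le C^{|\Lambda|}\prod_{i<j}(\mu_j-\mu_i)=C^{|\Lambda|}\Delta_l\Delta_r|\Res(D_l,D_r)|.
\]
By Lemma~\ref{l:wegner}, $\EE\log(\mu_{i+1}-\mu_i)\ge-Cm$. When we combine this with \eqref{eq:Wrec}, the resultant cancels:
\[
\EE\log v_\Lambda\ge\EE\log v_l+\EE\log v_r-Cm|\Lambda|.
\]
Repeated bisection yields $\EE\log v_\Lambda\ge-CmL\log L$. Since always $\log v_\Lambda\le CL$, Markov's inequality finishes the proof.
\end{proof}

Thus $P$ has few very small singular values. We next show that a small set of rows cannot be responsible for one. For two rows, estimates of this kind underlie Klopp's decorrelation bounds \cite{K11}; see also \cite{AW}.

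\begin{lemma}\label{l:sparse}
Let $\Lambda$ be a box with $L/2\le|\Lambda|\le L$. With probability at least $1-e^{-m/2}$, we have $\gap(J_\Lambda)>e^{-4m}$, and $\|P^\top\xi\|\ge\kappa^2\|\xi\|$ for every real vector $\xi$ with at most $k$ nonzero entries.
\end{lemma}

\begin{proof}
Put $h=2Mk$. Consider solutions $u_1,\dots,u_s$, with $s\le k$, at energies $\lambda_j$ satisfying $|\lambda_1-\lambda_j|\ge e^{-5m}$ for $j\ge2$. Given real $\xi_j$ with $\xi_1=1$, put $\Phi_n=\sum_j\xi_jg_n(u_j)$.

\begin{claim}\label{c:coeff}
Fix the vectors $\bu_{n-1}$ of these solutions. Then $(a_n\cdots a_{n+h-1})^2\Phi_{n+h}$ is a polynomial in $x_n,\dots,x_{n+h-1}$, of degree at most two in each variable, and it has a coefficient of modulus at least $e^{-Cmk}|g_n(u_1)|$.
\end{claim}

\begin{claimproof}
Take $n=1$ for ease of notation. For a solution $u$ at energy $E$, put $U_i=a_1\cdots a_{i-1}u(i)$ and $G_i=(a_1\cdots a_{i-1})^2g_i(u)$. Then
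\[
U_{i+1}=(E-b_i)U_i-a_{i-1}^2U_{i-1}\qquad(i\ge2),
\]
and $G_i$ equals $U_i^2$ in case (D) and $U_iU_{i+1}$ in case (O). This gives the assertion on degrees. It now suffices to find a linear combination of the coefficients of $G_{h+1}$ that equals
\[
g_1(u)\prod_{j=2}^s(E-\lambda_j)^\iota,\qquad\iota\in\{1,2\},
\]
with weights that do not depend on $E$ or $u$ and have total modulus at most $C^k$. Such a combination annihilates the contributions of $u_2,\dots,u_s$.

In case (D), $U_{h+1}=u(1)D_{[1,h]}-a_0u(0)D_{[2,h]}$. Let $S=\{2,4,\dots,2s-2\}$. The coefficient of $\prod_{i\in[1,h]\setminus S}x_i^2$ in $U_{h+1}^2$ is $u(1)^2\prod_{i\in S}(E-x_i)^2$. Evaluate it at $x_{2j-2}=\lambda_j$.

In case (O), $G_i$ depends only on $x_1,\dots,x_{i-1}$. The coefficient of $x_{i-1}$ in $G_i$ is $-G_{i-1}$, and the coefficient of $x_{i-1}^1x_i^0$ in $G_{i+1}$ is $-2(E-b_i)(E-b_{i+1})G_{i-1}$. Hence, for any $t$ disjoint pairs $\{i,i+1\}\subset[2,h+1]$, one coefficient of $G_{h+1}$ is
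\[
\pm2^tg_1(u)\prod_{\rm pairs}(E-b_i)(E-b_{i+1}).
\]
By (O2), the interval $[2,h+1]$ contains $s-1$ disjoint triples $\{i,i+1,i+2\}$ with $|b_i-b_{i+2}|\ge1/M$. Each triple offers the three factors
\[
1,\qquad(E-b_i)(E-b_{i+1}),\qquad(E-b_{i+1})(E-b_{i+2}).
\]
The last two differ by $(b_{i+2}-b_i)(E-b_{i+1})$. So $E-\lambda_j$ is a combination of the three with bounded weights. Use one triple for each $j\ge2$.
\end{claimproof}

Prescribe the solutions by their vectors $\bu_{n_0-1}$ at some site. For $n\ge n_0$, let $A_n$ be the event that $|g_n(u_1)|\ge\kappa^{1/8}$ and $|\Phi_{n+h}|\le2\kappa$. By Claim~\ref{c:coeff} and Lemma~\ref{l:poly}(b),
\[
\PP(A_n\mid x_i,\ i<n)\le Che^m(\kappa^{3/4})^{1/(2h)}\le\frac{\kappa^{1/(3h)}}{2M}.
\]
Starting at $n_0$, lay out $30kh$ windows of $2M$ sites, each followed by $h$ further sites. The total length is $H=30kh(2M+h)\le Cm^{42}$. By successive conditioning, the probability that every window contains an $n$ for which $A_n$ occurs is at most $\kappa^{10k}$.

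Take the union of these events over $n_0\in\Lambda$, over $s\le k$, and over all choices as above for which the energies, the entries of the initial vectors, and $\xi_2,\dots,\xi_s$ lie in $\kappa^2\Z\cap[-4M,4M]$. It has probability at most $Lk(C\kappa^{-2})^{4k}\kappa^{10k}\le\kappa^k$. We discard this event, as well as the events $\gap(J_\Lambda)\le e^{-4m}$ and $\dist(\beta,\sigma(J_\Lambda))\le e^{-4m}$. By Lemma~\ref{l:wegner}, the total discarded probability is at most $e^{-m/2}$.

For a remaining $x$, suppose that some $\xi$ violates the asserted bound. Scale $\xi$ and relabel its support so that $\xi_1=\|\xi\|_\infty=1$. Then $|\sum_j\xi_jg_n(\psi_j)|\le\kappa$ for all $n$. Choose $[n_0-1,n_0+H]\subset\Lambda$ containing a maximum point of $|\psi_1|$. By Lemma~\ref{l:visible}(a), each window contains an $n$ with
\[
|g_n(\psi_1)|\ge e^{-8m}C^{-H}/L\ge2\kappa^{1/8}.
\]
Rounding the data to $\kappa^2\Z$ changes $g_n(\psi_1)$ and $\sum_j\xi_jg_n(\psi_j)$ by at most $kC^H\kappa^2\le\kappa$ on this stretch. So $x$ lies in a discarded event, a contradiction.
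\end{proof}

We say that $\Lambda$ is \emph{$m$-flexible} at $x$ if $\gap(J_\Lambda)>e^{-4m}$ and there are pairwise disjoint, possibly empty, sets of rows $B_1,\dots,B_m$ with the following property: for each $i$, deleting the rows in $B_i$ from $P$ leaves a matrix with a right inverse of norm at most $\kappa^{-4}$.

A property holds \emph{robustly} at $x$ if it holds at every $x'$ with $\|x'-x\|_\infty\le\rho e^{-\sqrt m}$. This radius is far larger than $\kappa$, so robust flexibility does not follow from perturbation theory. We obtain it by certifying flexibility with a single polynomial inequality. Robustness is what will allow us to control all scales.

\begin{lemma}\label{l:flex}
{\rm(a)} A box with $L/2\le|\Lambda|\le L$ is robustly $m$-flexible with probability at least $1-m^{-3}$.

{\rm(b)} Two disjoint boxes with at most $L$ sites robustly satisfy $\dist(\sigma(J_\Lambda),\sigma(J_{\Lambda'}))>e^{-4m}$ with probability at least $1-e^{-\sqrt m/5}$.
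\end{lemma}

\begin{proof}
For a set $R$ of rows, let $P_R$ be the corresponding submatrix and put
\[
f_R=\det(P_RP_R^\top),\qquad e_R=\sum_{j\in R}f_{R\setminus\{j\}}.
\]
If $f_R>0$, then $e_R/f_R$ is the trace of $(P_RP_R^\top)^{-1}$. For a tuple $B=(B_1,\dots,B_m)$ of disjoint sets with complements $R_i$, let $w(B)=\prod_i\kappa^{2|B_i|}f_{R_i}$. Let $w_i(B)$ be the same product with its $i$th determinant replaced by $e_{R_i}$. Put
\[
Z=\sum_Bw(B),\qquad Y=\sum_B\sum_{i=1}^mw_i(B).
\]
If $Y<\kappa^{-8}Z$, then some $B$ has $w(B)>0$ and $\sum_ie_{R_i}/f_{R_i}<\kappa^{-8}$. This $B$ provides the required right inverses.

We verify $Y<\kappa^{-8}Z$ when $v_\Lambda\ge\exp(-m^{55})$ and the conclusion of Lemma~\ref{l:sparse} holds. Taking $B_i=\emptyset$ in case (D) and $B_i=\{i\}$ in case (O) gives $Z\ge(\kappa v_\Lambda)^{2m}\ge\exp(-3m^{56})$. Write $Q=\bigcup_iB_i$. The tuples with $|Q|>k$ contribute at most
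\[
(m+1)^L\,mL\,C^{mL}\kappa^{2k}\le\exp(-m^{57})\le Z
\]
to $Y$. Now let $|Q|\le k$, let $R=R_i$, and let $\Pi$ be the coordinate projection onto $R\setminus Q$. For $\xi\in\R^R$, Lemma~\ref{l:sparse} gives $\kappa^2\|\xi-\Pi\xi\|\le\|P_R^\top\xi\|+C\|\Pi\xi\|$. Hence $I\le C\kappa^{-4}(P_RP_R^\top+\Pi)$. Taking the trace against the adjugate of $P_RP_R^\top$, which is positive semidefinite, we obtain
\[
e_R\le C\kappa^{-4}\Big(Lf_R+\sum_{j\notin Q}f_{R\setminus\{j\}}\Big).
\]
Adding $j\notin Q$ to $B_i$ produces another disjoint tuple, and each tuple arises in at most $L$ such ways. So the tuples with $|Q|\le k$ contribute at most $C\kappa^{-4}(mL+\kappa^{-2}L)Z$. Altogether, $Y<\kappa^{-8}Z$.

It remains to prove robustness. We have $P_{jn}=-(\partial_nD_\Lambda)(E_j)/D_\Lambda'(E_j)$, and both $Y$ and $Z$ are symmetric in the rows of $P$ and of degree at most $2m$ in each row. Consequently, each of
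\[
(\kappa^{-8}Z-Y)\prod_jD'_\Lambda(E_j)^{2m},\qquad\prod_{i<j}\big((E_i-E_j)^2-e^{-8m}\big)
\]
is a polynomial in $x$ and the $E_j$, symmetric in the $E_j$, of total degree at most $2mL^2$. The $i$th elementary symmetric function of the $E_j$ is a polynomial in $x$ of degree at most $i$. So both expressions are polynomials in $x$ of degree at most $2mL^2$, and they are nonzero by what we have proved.

By Lemma~\ref{l:poly}(c), outside an event of probability $CmL^3e^{-\sqrt m/4}$, neither vanishes within distance $\rho e^{-\sqrt m}$ of $x$. By continuity, the inequalities $Y<\kappa^{-8}Z$ and $\gap(J_\Lambda)>e^{-4m}$ then extend from $x$ to that whole neighborhood. Together with Lemmas~\ref{l:det} and~\ref{l:sparse}, this proves (a). Part (b) follows in the same way from \eqref{eq:w2} and the polynomial $\prod_{i,j}((E_i-E'_j)^2-e^{-8m})$, where the $E_j'$ are the eigenvalues of $J_{\Lambda'}$.
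\end{proof}

\section{Spectra That Are Thin at Every Scale}\label{sec:thin}

To pass from boxes to the whole line, we need places where solutions are very small. The set $\calK=\{E:|E|\le3M,\ \omega(E)\ge1/M\}$ contains $\sigma(J(x))$ for all $x\in\calU$. We call $x$ \emph{$(n,\theta)$-pinched} if, for every solution $u$ at an energy in $\calK$ and every interval $I$ of $n$ integers, there are $q,q+1\in I$ with
\[
|u(q)|+|u(q+1)|\le\theta\max_I|u|.
\]
The first lemma uses Avila's idea \cite{A09} of concatenating finitely many pieces so that each energy sees exponential growth on one of them.

\begin{lemma}\label{l:initial}
There are $\eta,c>0$ such that, for every large $n$, $\calU$ contains a cube of radius $2\eta$ consisting of $(n,e^{-cn})$-pinched points.
\end{lemma}

\begin{proof}
Fix $E\in\calK$, and let $T_j^0$ be the transfer matrices at the center of $\calU$. Define $T_j^\pm$ by changing $b_j$ to $b_j\pm s$ in case (D), and $a_j$ to $a_je^{\pm s}$ in case (O). Here $s>0$ is a constant so small that $x_j$ moves by at most $\varepsilon/2$. Then $T_j^\pm=\lambda T_j^0\pm V_j$, where $\lambda\in\{1,\cosh s\}$ and $\|V_j\|\ge c$. We choose one of $T_j^0,T_j^\pm$ at each site, and make two observations.

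First, given $R>1$ and any starting site, some product of length at most $CR^8$ has norm at least $R$. For suppose that all products of length at most $p$, starting at site $1$ say, have norm less than $R$. Averaging over independent signs and using orthogonality in the Hilbert--Schmidt norm, we get
\[
2R^2\ge\operatorname{avg}\|T_p^\pm\cdots T_1^\pm\|_{\rm HS}^2\ge\sum_{j=1}^p\|T_p^0\cdots T_{j+1}^0V_jT_{j-1}^0\cdots T_1^0\|_{\rm HS}^2\ge cpR^{-6}.
\]

Second, there is a constant $\vartheta>0$ such that, given two lines and $2M$ consecutive sites, some product over these sites maps the first line to a line at angle at least $\vartheta$ from the second. Indeed, $|\det(T_j^0\bu_{j-1},T_j^+\bu_{j-1})|\ge s|g_j(u)|$, so by Lemma~\ref{l:visible}(a) two of the possible images make an angle of at least $c$.

Now alternate products $H_i$ of the first kind with products $S_i$ of the second kind. Choose $S_i$ to map the most expanded image direction of $H_i$ to an angle of at least $\vartheta$ from the most contracted direction $d_{i+1}$ of $H_{i+1}$. Let $R$ be a large constant. If a vector makes an angle of at least $\vartheta/4$ with $d_i$, then $S_iH_i$ expands it by at least $3$, and its image makes an angle of at least $\vartheta/2$ with $d_{i+1}$. The blocks have bounded length. So there is a constant $\eta\in(0,\varepsilon/8)$ such that this persists, with $2$ and $\vartheta/4$ in place of $3$ and $\vartheta/2$, when $E$ and $x$ change by at most $2\eta$. On any interval of length $p$ we can therefore arrange that the transfer matrix has norm at least $ce^{cp}$ for all such perturbations.

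Fix a finite $\eta$-dense subset of $\calK$. Partition $\Z$ into intervals of length $\lfloor n/3\rfloor$. Inside each, devote a subinterval of length $p\ge cn$ to every energy of the finite set, and let $x$ lie within $2\eta$ of the resulting sequence. For each $E\in\calK$, every interval of $n$ integers then contains in its interior a subinterval of length $p$ whose transfer matrix has norm at least $ce^{cp}$.

Let $u\ne0$ be a solution, and let $\Theta$ be the ratio of the largest to the smallest $\|\bu_j\|$ along that subinterval. In orthonormal frames with first vector $\bu_j/\|\bu_j\|$, the $T_j$ are bounded upper triangular matrices. Multiplying them shows that the transfer matrix has norm at most $Cp\Theta^2$. Thus $\Theta$ is exponentially large in $n$, as required.
\end{proof}

Pinching propagates to larger scales when there are no resonances. The argument is a deterministic form of multiscale analysis; compare \cite{vDK}. Put $\gamma=0.99$. We use Schnol's theorem \cite{Ber}: the energies admitting a nonzero polynomially bounded solution form a dense subset of $\sigma(J)$ that supports all spectral measures.

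\begin{lemma}\label{l:msa}
Let $n_0$ be large and let $x\in\calU$ be $(n_0,\exp(-n_0^\gamma))$-pinched. Suppose that for every $n\ge n_0$, any two disjoint boxes in a common interval of $n$ integers satisfy
\begin{equation}\label{eq:NR}
\dist(\sigma(J_\Lambda),\sigma(J_{\Lambda'}))\ge e^{-\sqrt n}.
\end{equation}
Then $x$ is $(n,\exp(-cn^\gamma))$-pinched for all $n\ge n_0$, and $J(x)$ has pure point spectrum.
\end{lemma}

\begin{proof}
For a solution $u$ and a box $\Lambda=(q,q')\cap\Z$, we have
\begin{equation}\label{eq:poisson}
\dist(E,\sigma(J_\Lambda))\max_\Lambda|u|\le C(|u(q)|+|u(q')|).
\end{equation}
Let $\Gamma=10^{200}$, so that $\Gamma^\gamma=\Gamma/100$. For the first assertion it suffices to pass from $(n,\exp(-n^\gamma))$-pinching to the same property with $\Gamma n$ in place of $n$.

Let $I$ have $\Gamma n$ sites and normalize $\max_I|u|=1$. Divide $I$ into $\Gamma$ equal parts. In every second part take a pinching pair, and let $q_i$ be its even site. Put $F_i=\max_{[q_i,q_{i+1}]}|u|$. By \eqref{eq:NR}, at most one of the boxes $(q_i,q_{i+1})$ has an eigenvalue closer than $e^{-\sqrt{\Gamma n}}/2$ to $E$. For the others, apart from the first and the last, \eqref{eq:poisson} gives
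\[
F_i\le e^{-n^\gamma/2}\max(F_{i-1},F_i,F_{i+1}).
\]
This holds for a run of at least $\Gamma/5$ consecutive indices. Iterating it at the middle of the run gives $F_i\le\exp(-\Gamma n^\gamma/25)\le\frac12\exp(-(\Gamma n)^\gamma)$, as needed.

Now let $u\neq0$ be a polynomially bounded solution and let $n$ be large. There are even sites $q_1\in(-2n,-n]$, $q_2\in(n,2n]$, and $q_3\in(5n,6n]$ at which $|u|\le e^{-cn^\gamma}$. By \eqref{eq:NR} and \eqref{eq:poisson}, a bound of the same form holds throughout $(q_1,q_2)$ or throughout $(q_2,q_3)$. The first alternative fails for large $n$, since $u(0)$ and $u(1)$ do not both vanish. Hence $u$ is square-summable at $+\infty$, and likewise at $-\infty$. Schnol's theorem gives pure point spectrum.
\end{proof}

The following observation will let us keep all approximants periodic.

\begin{lemma}\label{l:periodic}
Let $f\in\LP$, $x\in\ell^\infty(\Z,\R)$, $p,R\in\N$, and $\delta>0$. There is a periodic $\tilde x$ such that every $n\in\Z$ admits $n'\equiv n\pmod p$ with
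\[
|f_{n+i}-f_{n'+i}|\le\delta\quad\text{and}\quad|\tilde x_{n+i}-x_{n'+i}|\le\delta\qquad(0\le i\le R).
\]
\end{lemma}

\begin{proof}
Replace $p$ by a multiple such that every shift in $p\Z$ changes $f$ by at most $\delta$. By compactness there are $n_1,n_2\in p\Z$ with $n_2-n_1>R$ and $|x_{n_1+i}-x_{n_2+i}|\le\delta$ for $0\le i\le R$. Extend $x|_{[n_1,n_2)}$ periodically, and let $n'\in[n_1,n_2)$ be congruent to $n$ modulo $n_2-n_1$.
\end{proof}

We come to the main construction.

\begin{theorem}\label{t:cube}
Every admissible cube $\calU$ contains a point $x$ such that $J(x)$ satisfies \eqref{eq:cover} and has pure point spectrum. If the fixed sequence is limit-periodic and the center of $\calU$ is periodic, then $x$ can be chosen limit-periodic.
\end{theorem}

\begin{proof}
We build nested cubes in rounds $m=m_0,m_0+1,\dots$. Round $m$ consists of one preparation step followed by $m^2$ tuning steps. Each step replaces the current cube, of radius $\rho$ say, by a cube of radius $\tau_m\rho$ whose center is within $\rho/2$ of the old center. The round starts with radius $r_m$ and ends with radius $r_{m+1}$, where
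\[
\tau_m=\exp(-m^{45}),\qquad r_m=\prod_{j=1}^{m-1}\tau_j^{j^2+1},\qquad\text{so that}\quad\log(1/r_m)\sim m^{48}/48.
\]
Choose $m_0$ large, with $r_{m_0}\le\eta$, and then choose $n_0$ large in terms of $m_0$. The initial cube has radius $r_{m_0}$ and is concentric with the cube given by Lemma~\ref{l:initial} for $n=n_0$.

The \emph{$m$-cells} are the intervals $I_j=(jm^{49},(j+1)m^{49}]\cap\Z$. The \emph{$m$-box} $\Lambda_j$ is the largest box in $I_j\cup\dots\cup I_{j+m-1}$. The $m$-boxes whose indices lie in one residue class modulo $m$ are disjoint.

\medskip\noindent\emph{Preparation.}
The first step of round $m$ serves the much later rounds $\mu$ with $m^{48}\le\mu<\bar\mu:=(m+1)^{48}$. For each such $\mu$, we require throughout the new cube that
\begin{itemize}
\item[(i)] every $\mu$-box is $\mu$-flexible;
\item[(ii)] any two disjoint boxes in a common interval of $\mu^{50}$ integers have spectra more than $e^{-4\mu}$ apart.
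\end{itemize}
Choose the new center at random within $r_m/2$ of the old one. Lemma~\ref{l:flex} applies with parameter $\mu$, since $r_m/2\ge e^{-\mu}$. Moreover, $e^{-\sqrt\mu}\ge4\tau_m$, so a property that holds robustly at the new center holds on the double of the new cube.

Each instance of (i) or (ii) involves only variables in one of the intervals $(j\bar\mu^{50},(j+2)\bar\mu^{50}]$. Let $A_j$ be the event that some instance in the $j$th interval does not hold robustly. That interval contains at most $C\bar\mu^2$ instances of (i) and polynomially many instances of (ii). Hence $\PP(A_j)\le C/\bar\mu$. Also, $A_j$ is independent of the family $\{A_i:|i-j|\ge2\}$.

The local lemma \cite{EL} says that finitely many events can be avoided simultaneously if each has probability at most $1/(4d)$ and is independent of the family of all but $d$ of the others. We apply it with $d=2$, after enlarging each $A_j$ slightly to an open set in its own variables. By compactness in the product topology, some center avoids every $A_j$.

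\medskip\noindent\emph{Tuning.}
If $m<m_0^{48}$, the tuning steps leave the center unchanged. Otherwise, an earlier preparation has made every $m$-box $m$-flexible throughout the current cube. We use flexibility only with the weaker constants $e^{-5m}$ and $\kappa^{-5}$. Let $x^*$ be the center when tuning begins, and fix sets $B_1,\dots,B_m$ for each $m$-box at $x^*$. Second order perturbation theory gives
\begin{equation}\label{eq:linear}
\|(P(x)-P(x^*))y\|_\infty\le Ce^{5m}r_m\|y\|_\infty\le\tau_m\|y\|_\infty
\end{equation}
for all $x$ in the current cube and all $y$.

Index the tuning steps by $(s,i)\in\{1,\dots,m\}^2$. Suppose that step $(s,i)$ starts with radius $\rho$, and associate with it the grid
\[
\mathcal G_{s,i}=\rho\exp(-m^{44})\,\Z.
\]
Consider an $m$-box whose index is $s$ modulo $m$. For each eigenvalue with index $j\notin B_i$, let $z_j$ be the displacement from its value at the current center to a nearest grid point. By flexibility there is a vector $y$, supported on the variables of this box, such that $(P(x^*)y)_j=z_j$ for $j\notin B_i$ and
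\[
\|y\|_\infty\le\kappa^{-5}\sqrt L\,\rho\exp(-m^{44})\le\rho/2.
\]
Add these vectors to the center, for all of these disjoint boxes at once. By \eqref{eq:linear}, throughout the new cube each of these boxes satisfies
\begin{equation}\label{eq:tuned}
\dist(E_j,\mathcal G_{s,i})\le C\tau_m\rho\qquad(j\notin B_i).
\end{equation}

\medskip\noindent\emph{The limit.}
Let $x$ be the common point of all the cubes. Property (ii), even with $e^{-5\mu}$ in place of $e^{-4\mu}$, implies \eqref{eq:NR} for $n\ge n_0$. So Lemma~\ref{l:msa} applies, and $J(x)$ has pure point spectrum.

Let $m$ be large in terms of $n_0$, and let $u$ be an eigenfunction with eigenvalue $E$. Take a pinching pair $q_j,q_j+1$ in each $m$-cell $I_j$. Choose $j$ such that $|u|$ attains its maximum in $(q_j,q_{j+1}]$, and let $\varphi$ be the restriction of $u$ to this interval. Since $49\gamma>48$,
\[
\|(J(x)-E)\varphi\|\le C\exp(-cm^{49\gamma})\|\varphi\|\le r_{m+1}\|\varphi\|.
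\]
The support of $\varphi$ is contained in each of the $m-1$ boxes $\Lambda_{j-m+2},\dots,\Lambda_j$, whose indices have distinct residues. Each of them has an eigenvalue within $r_{m+1}$ of $E$, and the index of that eigenvalue lies in at most one of the sets $B_i$ of the box. By \eqref{eq:tuned}, there are at least $(m-1)^2$ steps of round $m$ for which
\begin{equation}\label{eq:near}
\dist(E,\mathcal G_{s,i})\le C\tau_m\rho.
\end{equation}
This leaves at most $2m$ exceptional steps, counting the preparation.

An interval of length $\rho$ is covered by $2/\tau_m$ intervals of length $\tau_m\rho$. Its points satisfying \eqref{eq:near} are covered by $C\exp(m^{44})$ such intervals. Summing over the possible sets of exceptional steps, and using that eigenvalues are dense in $\Sigma=\sigma(J(x))$, we find
\[
\frac{N(\Sigma,r_{m+1})}{N(\Sigma,r_m)}\le2^{m^2+1}(2/\tau_m)^{2m}\big(C\exp(m^{44})\big)^{m^2}\le\exp(Cm^{46}).
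\]
So for $r_{m+1}\le r\le r_m$ and $m$ large,
\[
\log N(\Sigma,r)\le Cm^{47}\le C(\log1/r)^{47/48}.
\]
This implies \eqref{eq:cover}.

\medskip\noindent\emph{Limit-periodicity.}
Suppose that the fixed sequence $f$ is limit-periodic and that $\calU$ has a periodic center. Each time we choose a center, including the initial one, we replace it by the periodic sequence of Lemma~\ref{l:periodic}. We take $p$ to be an even common period of the previous center and of the cell partitions used in the step, and $R$ larger than all the intervals involved.

The requirements of a step concern intervals of bounded length. The initial pinching and properties (i) and (ii) were obtained on cubes of twice the necessary radius, with better constants than we used. By uniform continuity, the versions that we used survive the replacement if $\delta$ is small enough. So do \eqref{eq:tuned}, with $C$ doubled, and the nesting of the cubes. All centers are now periodic, and hence $x\in\LP$.
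\end{proof}

\section{Singular Continuous Cantor Spectrum}\label{sec:cantor}

We begin with the dimensional statements. By \cite[Lemma~2.2]{DFW}, if $a$ has even period $p$, then $J_{a,0}$ is invertible exactly when
\begin{equation}\label{eq:dimer}
a_1a_3\cdots a_{p-1}\ne a_2a_4\cdots a_p.
\end{equation}
Thus periodic sequences with $J_{a,0}$ invertible are dense in $\LP^+$. Splitting $\Z$ into even and odd sites, we write
\[
J_{a,b}=\begin{bmatrix}b_{\rm even}&A\\A^*&b_{\rm odd}\end{bmatrix}.
\]
Then $J_{a,0}$ is invertible if and only if $A$ is.

\begin{proof}[Proof of Theorem~\ref{t:dense}]
In case (D), every cube of radius at most one is admissible, so Theorem~\ref{t:cube} applies. Now fix $b\in\LP$, and let $a$ be periodic and satisfy \eqref{eq:dimer}. We must find suitable off-diagonals arbitrarily close to $a$.

Suppose first that $b$ is not $2$-periodic. After a shift of indices, $b$ is nonconstant on the odd sites, and limit-periodicity gives (O2) for large $M$. If $b$ is also nonconstant on the even sites, the same reasoning gives (O3) for any choice of $\beta\notin\sigma(J_{a,b})$. Otherwise, let $\beta$ be the value of $b$ on the even sites. Then (O3) is trivial, and $J_{a,b}-\beta$ is invertible because its upper left block vanishes and $A$ is invertible. In either case, all small cubes centered at $(a_n^2)$ are admissible, and Theorem~\ref{t:cube} applies.

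Suppose next that $b$ is $2$-periodic. Then
\begin{equation}\label{eq:square}
(J_{a,b}-b_0)(J_{a,b}-b_1)=AA^*\oplus A^*A,
\end{equation}
and the two summands are unitarily equivalent as long as $A$ is invertible. Moreover, $AA^*=J_{a',b'}$, where
\[
a_n'=a_{2n}a_{2n+1},\qquad b_n'=y_n+(a'_{n-1})^2/y_{n-1},\qquad y_n=a_{2n}^2.
\]
Keep $a'$ fixed and vary $y\in\LP^+$, which determines $a$. At the given periodic point, the derivative of $y\mapsto b'$ is $I-S$, where $(Sz)_n=(a_{2n-1}/a_{2n-2})^2z_{n-1}$. By \eqref{eq:dimer}, $S^{p/2}$ is a shift multiplied by a positive constant different from one. So $I-S$ is invertible on $\LP$, and $y\mapsto b'$ is a local homeomorphism.

By case (D), an arbitrarily small limit-periodic change of $a$ therefore makes $AA^*$ pure point, with the bound $\log N(\sigma(AA^*),r)\le C(\log1/r)^{47/48}$ for small $r$ from the proof of Theorem~\ref{t:cube}. By \eqref{eq:square}, $J_{a,b}$ is then pure point and $N(\sigma(J_{a,b}),r)\le CN(\sigma(AA^*),r^2)$. This gives \eqref{eq:cover}.
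\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:bounded}]
The first assertion is Theorem~\ref{t:cube} in case (D). For $j\in\N$, consider the condition
\begin{equation}\label{eq:open}
N(\sigma(J),r)<r^{-1/j}\quad\text{for some }r\in(0,1/j).
\end{equation}
It is open in $J$, since one may increase $r$ slightly and the spectrum is continuous in the Hausdorff metric. It is implied by \eqref{eq:cover}. So generically it holds for all $j$, and then the lower box-counting dimension is zero.
\end{proof}

Gordon's lemma, used in \cite{DFW} to exclude eigenvalues, needs fast periodic approximation of both coefficient sequences. We use instead an argument inspired by the rank-one perturbation theorem of del Rio--Makarov--Simon \cite{dRMS} and Gordon \cite{G94}.

\begin{lemma}\label{l:cont}
In both situations of Theorem~\ref{t:generic}, $J_{a,b}$ generically has no eigenvalues.
\end{lemma}

\begin{proof}
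Let $n\in\Z$, let $I$ be a compact interval with rational endpoints, and let $w>0$ be rational. Consider the property that the spectral measure of $\delta_n$ has an atom of mass at least $w$ in $I$. It is preserved under strong limits of uniformly bounded self-adjoint operators, because the spectral measures converge weakly. In particular, it defines a closed set $F(n,I,w)$ of choices of the varying sequence.

A generic choice lies on the boundary of none of these countably many sets. When $a$ varies, it also makes $J_{a,0}$ invertible. Fix such a choice, and suppose that $J\psi=E_0\psi$ with $\psi$ real and normalized. Recall that eigenvalues of $J$ are simple.

If $b$ varies, choose $n$ with $\psi(n)\ne0$ and put $V=\partial J/\partial b_n$. If $a$ varies, choose $n$ with $\psi(n-1)\psi(n)\ne0$ and put $V=\partial J/\partial a_{n-1}$. Such an $n$ exists, since otherwise $(E_0-b_n)\psi(n)^2=0$ for all $n$, and hence $J_{a,0}\psi=0$. In both cases $\langle\psi,V\psi\rangle\ne0$.

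Let $\mu_t$ be the spectral measure of $\delta_n$ for $J+tV$. Choose $w<\psi(n)^2$ and an interval $I$ with $E_0$ in its interior such that $\mu_0(I)<2w$. Our sequence lies in $F(n,I,w)$, and hence in its interior. Repeat the perturbation $tV$ with period $p$ and let $p\to\infty$. This shows that $\mu_t$ has an atom $E(t)\in I$ of mass at least $w$ for all small $|t|$. Since $\mu_t(I)<2w$ for small $|t|$, this atom is unique. The function $E(t)$ has a closed graph and is therefore continuous, with $E(0)=E_0$.

Let $\psi_t$ be the normalized eigenvector for $E(t)$ with $\psi_t(n)\ge\sqrt w$. Every weak limit point of $\psi_t$ as $t\to0$ is a nonzero multiple of $\psi$. The identity
\[
(E(t)-E_0)\langle\psi_t,\psi\rangle=t\langle\psi_t,V\psi\rangle
\]
thus gives $E'(0)=\langle\psi,V\psi\rangle\ne0$. So the values $E(t)$ cover an open interval $U$ containing $E_0$.

The restriction $J_+$ of $J+tV$ to $[n+1,\infty)$ does not depend on $t$. Let $\nu$ be the spectral measure of its cyclic vector $\delta_{n+1}$. The restriction $\psi_t^+$ of $\psi_t$ satisfies $(J_+-E(t))\psi_t^+=-a_n\psi_t(n)\delta_{n+1}$, and therefore
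\[
\int\frac{d\nu(y)}{(y-E)^2}\le\frac1{a_n^2w}\qquad(E\in U).
\]
Hence $\nu([E-r,E+r])\le r^2/(a_n^2w)$ for all $E\in U$ and $r>0$. This forces $\nu(U)=0$, so $E_0\notin\sigma(J_+)$. But by limit-periodicity, suitable translates of $\psi$ far to the right form a Weyl sequence for $J_+$ at $E_0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:generic}]
By Theorem~\ref{t:dense}, each of the open conditions \eqref{eq:open} holds on a dense set. Together with Lemma~\ref{l:cont}, this shows that generically the spectrum has zero lower box-counting dimension and there are no eigenvalues. The spectrum then has zero measure and no isolated points. It is thus a Cantor set, and all spectral measures are singular continuous.
\end{proof}

\appendix
\section{Small Values of Polynomials}\label{sec:poly}

The following estimates are of a standard type. We include proofs because the dependence on the number of variables matters. For a polynomial $f$, let $\|f\|$ be the largest modulus of its coefficients.

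\begin{lemma}\label{l:poly}
Let $m\ge1$ and $\rho\ge e^{-m}$. Let $x_1,\dots,x_n$ be independent and uniformly distributed on intervals of length $2\rho$ in $[-M^2,M^2]$. Let $f\not\equiv0$ be a real polynomial of degree at most $d\ge1$ in each variable.

{\rm(a)} $\EE\log|f(x)|\ge\log\|f\|-Cmnd$.

{\rm(b)} If $d\le2$, then $\PP\{|f(x)|\le s\|f\|\}\le Cne^ms^{1/(2n)}$ for $s>0$.

{\rm(c)} For $\tau>0$, the probability that $f$ has a real zero $x'$ with $\|x'-x\|_\infty\le\tau\rho$ is at most $Cnd\tau^{1/4}$.
\end{lemma}

\begin{proof}
For $z\in\C$, put $\phi_z(x_1)=|x_1-z|/\max(1,|z|)$. Then $\PP\{\phi_z\le s\}\le Ce^ms$, so $\EE\log\phi_z\ge-Cm$. If $n=1$, we have $|f|\ge2^{-d}\|f\|\prod_z\phi_z$, where $z$ runs over the roots of $f$. This proves (a) and (b) for $n=1$.

For general $n$, substitute the variables one at a time. At each substitution, apply the one-variable result to the coefficient polynomial that contains a largest coefficient. Summing the losses gives (a). For (b), note that if $|f(x)|\le s\|f\|$, then some substitution multiplies the norm by at most $s^{1/n}$.

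For (c), rescale so that $x$ is uniform on $[-1,1]^n$. We may assume that $s:=\sqrt\tau$ satisfies $2nd^2s<1$, since otherwise the bound is trivial. Put
\[
F_i(x)=\max\{|f(x+y)|:y\in[-s,s]^i\times\{0\}^{n-i}\}.
\]
Regard $\log F_i$ as a function of $z=x_{i+1}\in\C$. For almost all values of the other variables, it is subharmonic, not identically $-\infty$, and at most $d\log|z|+O(1)$ at infinity. Its Riesz measure $\nu$ thus has mass at most $d$, and
\[
\log F_i(z')-\log F_i(z)=\int\log\frac{|z'-w|}{|z-w|}\,d\nu(w).
\]
Since $\log(1+t)\le\sqrt t$, we get
\[
0\le\log\frac{F_{i+1}}{F_i}\le\int\sqrt{\frac{s}{|z-w|}}\,d\nu(w).
\]
The right side has mean at most $2d\sqrt s$ over $z\in[-1,1]$. Therefore $\EE\log(F_n/|f|)\le2nd\sqrt s$, and so $F_n(x)\le2|f(x)|$ outside an event of probability $Cnd\tau^{1/4}$.

Markov's inequality for derivatives of polynomials gives $|\partial_if|\le d^2F_n(x)/s$ on $x+[-s,s]^n$. Outside the exceptional event, it follows that $|f(x')-f(x)|\le2nd^2s|f(x)|<|f(x)|$ whenever $\|x'-x\|_\infty\le\tau$.
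\end{proof}

\end{document}
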